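\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{MT*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quar}{\tfrac{1}{4}}

\numberwithin{equation}{section}

\begin{document}
\title{Half-axes and one identity of degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segev proved that a commutative algebra generated by half-axes, over a field of
characteristic $\ne 2$, is a Jordan algebra as soon as $x^2x^2=xx^3$ and
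$x^3x^2=xx^4$ hold in all of its scalar extensions. We give a short proof of his
theorem which uses no linearized identities. It rests on the observation that the
commutator of the multiplications by $x$ and by $x^2$ changes linearly when $x$ is
translated by a multiple of a half-axis. The proof needs only the identity
$x^3x^2=x(x^2x^2)$, and only in the algebra itself. In particular, it settles the
case of the field with three elements, where Segev left open whether the scalar
extensions are needed.
\end{abstract}

\maketitle

\section{Introduction}

We fix a field $\ff$ in which $2\ne 0$, and a commutative $\ff$-algebra $A$, not
assumed to be associative, unital or finite dimensional. For $x\in A$, let $L_x$ be
the operator $y\mapsto xy$, and let $A_\gl(x)$ be the kernel of $L_x-\gl$, for
$\gl\in\ff$. Powers are defined by $x^1=x$ and $x^{n+1}=xx^n$.

\begin{Def}\label{def half axis}
A nonzero idempotent $e\in A$ is a {\it half-axis} if the spaces $U:=A_{1/2}(e)$
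and $Z:=A_0(e)$ satisfy
\[
A=\ff e\oplus U\oplus Z,\qquad Z^2\subseteq Z,\qquad UZ\subseteq U,\qquad
U^2\subseteq \ff e+Z.
\]
An algebra generated by half-axes is called a {\it primitive axial algebra of
Jordan type half} (see \cite{hrs}).
\end{Def}

\begin{notation}\label{not main}
When a half-axis $e$ is given, $U$ and $Z$ are as above, $A_+:=\ff e+Z$, and
$\gd_x\in\ff$ is the coefficient of $e$ in the decomposition of $x\in A$.
We also put
\[
D(x):=[L_x,L_{x^2}],\qquad\text{so that}\qquad D(x)w=x(x^2w)-x^2(xw).
\]
By definition, $A$ is a {\it Jordan algebra} when $D(x)=0$ for all $x\in A$.
\end{notation}

We say that $A$ has a property {\it strictly} if $A\otimes_\ff\kk$ has it for every
extension field $\kk$ of $\ff$. The equivalence of $(i)$--$(iv)$ below is the Main
Theorem of Segev's paper \cite{s}. Our proof adds condition $(v)$ to the list.

\begin{MT*}
If $A$ is generated by a set $\cala$ of half-axes, then the following five
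conditions are equivalent.
\begin{itemize}
\item[$(i)$]
$A$ is a Jordan algebra.
\item[$(ii)$]
$A$ is strictly power associative.
\item[$(iii)$]
$A$ strictly satisfies $x^2x^2=xx^3$ and $x^3x^2=xx^4$.
\item[$(iv)$]
Whenever $e\in\cala$, $u\in A_{1/2}(e)$ and $z\in A_0(e)$,
\[
(a)\quad u^3=\gd_{u^2}u\qquad\text{and}\qquad (b)\quad (uz)z=\half uz^2.
\]
\item[$(v)$]
$x^3x^2=x(x^2x^2)$, for all $x\in A$.
\end{itemize}
\end{MT*}

\begin{remark}
Condition $(v)$ does not involve scalar extensions, and it is an immediate
consequence of the two identities in $(iii)$. So the word ``strictly'' may be
deleted from $(ii)$ and $(iii)$. For $|\ff|=3$ this was left open in
\cite[Remark 1.5]{s}.
\end{remark}

Condition $(v)$ says that $D(x)x^2=0$. The main point is to pass from this to
$D(x)e=0$. That is done by the next theorem, in which $A$ need not be generated by
half-axes.

\begin{thm}\label{thm local}
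Let $e\in A$ be a half-axis.
\begin{enumerate}
\item
If $x=\ga e+u+z$, with $\ga\in\ff$, $u\in U$ and $z\in Z$, then
\[
D(x)e=\half\big(\gd_{u^2}u-u^3\big)+\big((uz)z-\half uz^2\big).
\]
\item
If $D(x)x^2=0$ for all $x\in A$, then $D(x)e=0$ for all $x\in A$.
\end{enumerate}
\end{thm}

We prove Theorem \ref{thm local} in \S 2 and deduce the Main Theorem in \S 3. The
only result used without proof is the textbook fact behind
$(i)\Rightarrow(ii)$, which is stated in \S 3.

The one earlier proof of the equivalence of $(i)$--$(iv)$ known to us is Segev's.
It follows the method of linearization familiar from Albert's work \cite{a}.
Identity $(a)$ is obtained by linearizing $x^2x^2=xx^3$. Identity $(b)$ is obtained
by linearizing the identity in $(v)$ three times and evaluating the resulting sum
of eighteen associators \cite[Proposition 2.6]{s}. These steps are justified by
Osborn's theory of stable derivatives \cite{o}. A separate expansion
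\cite[Lemma 3.2]{s} then gives $D(x)e=0$. Here all of this is replaced by one
commutator formula, Lemma \ref{lem shift}(1), which yields $(a)$, $(b)$ and
$D(x)e=0$ together.

Several ingredients are taken from earlier work. The plan of checking the Jordan
identity on half-axes is Segev's, and the formula in Theorem \ref{thm local}(1) is
implicit in the proof of his Lemma 3.2. Equation \eqref{eq seress} is Seress's lemma
\cite[Proposition 3.9]{hrs0}. Lemma \ref{lem span} is a form of the spanning theorem
of Hall, Rehren and Shpectorov \cite[Corollary 1.2]{hrs}, and we include the
standard argument with Miyamoto involutions. For a different criterion for $A$ to
be a Jordan algebra, in terms of solid subalgebras, see Desmet \cite{d}; for related
open problems see \cite[\S 4]{gs}.

\section{The proof of Theorem \ref{thm local}}

Let $e$ be a half-axis. By Definition \ref{def half axis}, $A=A_+\oplus U$ is a
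$\mathbb{Z}/2$-grading of $A$, with odd part $U$. Moreover, for $a\in A_+$ the
operator $L_a$ preserves each of the eigenspaces $\ff e$, $U$, $Z$ of $L_e$. Hence
\begin{equation}\label{eq seress}
[L_e,L_a]=0,\qquad\text{for all }a\in A_+.
\end{equation}
Fix $u\in U$ and $z\in Z$, and set
\[
y:=u+z,\qquad E:=2[L_e,L_{uz}]+[L_z,L_u].
\]

\begin{lemma}\label{lem shift}
With this notation,
\begin{enumerate}
\item
$D(\ga e+y)=D(y)+\ga E$, for all $\ga\in\ff$;
\item
$Ee=0$ and $Eu\in A_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad Put $x=\ga e+y$. Then $x^2=\ga^2e+\ga u+y^2=\ga x+(y^2-\ga z)$. As $L_x$
commutes with itself,
\begin{align*}
D(x)&=[\ga L_e+L_y,\ L_{y^2}-\ga L_z]\\
&=D(y)+\ga\big([L_e,L_{y^2}]+[L_z,L_y]\big)-\ga^2[L_e,L_z].
\end{align*}
By \eqref{eq seress}, the last term is zero, and $[L_e,L_{y^2}]=2[L_e,L_{uz}]$,
because $y^2-2uz=u^2+z^2\in A_+$. Finally, $[L_z,L_y]=[L_z,L_u]$.
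\medskip

\noindent
(2):\quad Since $uz\in U$, we have $Ee=2(\quar-\half)uz+\half uz=0$. The operators
$L_e,L_z$ are even and $L_{uz},L_u$ are odd, so $E$ maps $U$ into $A_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
Let $x=\ga e+y$.
\medskip

\noindent
(1):\quad By Lemma \ref{lem shift}, $D(x)e=D(y)e$. Now $y^2e=\gd_{u^2}e+uz$ and
$ye=\half u$, so
\begin{align*}
y(y^2e)&=\half\gd_{u^2}u+u(uz)+(uz)z,\\
y^2(ye)&=\half u^3+u(uz)+\half uz^2.
\end{align*}
Subtracting gives (1). In particular, $D(y)e\in U$.
\medskip

\noindent
(2):\quad By Lemma \ref{lem shift}, for every $\ga\in\ff$,
\begin{align*}
0=D(x)x^2&=\big(D(y)+\ga E\big)(\ga^2e+\ga u+y^2)\\
&=\ga^2\big(D(y)e+Eu\big)+\ga\big(D(y)u+Ey^2\big)+D(y)y^2.
\end{align*}
This quadratic polynomial in $\ga$ vanishes at the three distinct points $0,1,-1$,
so $D(y)e+Eu=0$. But $D(y)e\in U$ and $Eu\in A_+$. Therefore $D(x)e=D(y)e=0$.
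\end{proof}

\section{The proof of the Main Theorem}

\begin{lemma}\label{lem span}
Let $\calb$ be a set of half-axes which is invariant under all automorphisms of
$A$. Then the linear span of $\calb$ is a subalgebra.
\end{lemma}
\begin{proof}
Let $e,f\in\calb$, and write $f=\gd_fe+u+z$ with respect to $e$. Since
$A=A_+\oplus U$ is a grading, the linear map $\tau$ which is $1$ on $A_+$ and $-1$
on $U$ is an automorphism of $A$. Thus $\tau(f)\in\calb$, and
\[
ef=\gd_fe+\half u=\gd_fe+\quar\big(f-\tau(f)\big)
\]
lies in the span of $\calb$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
$(i)\Rightarrow(ii)$:\quad It is classical that, over a field of characteristic
$\ne 2$, every scalar extension of a Jordan algebra is a Jordan algebra
\cite[Part II, Proposition 1.8.5]{m}, and every Jordan algebra is power associative
\cite[Chapter IV, \S 1]{sch}.
\medskip

\noindent
$(ii)\Rightarrow(iii)$:\quad Both identities are instances of power associativity.
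\medskip

\noindent
$(iii)\Rightarrow(v)$:\quad We have $x^3x^2=xx^4=x(x^2x^2)$.
\medskip

\noindent
$(v)\Rightarrow(iv)$:\quad Let $e\in\cala$. By Theorem \ref{thm local}(2), the right
hand side of the formula in Theorem \ref{thm local}(1) is zero for all $u\in U$ and
$z\in Z$. Taking $z=0$ gives $(a)$, and what remains is $(b)$.
\medskip

\noindent
$(iv)\Rightarrow(i)$:\quad Let $\calb$ be the set of all half-axes $f$ such that
$D(x)f=0$ for every $x\in A$. This set is invariant under automorphisms, and it
contains $\cala$ by $(iv)$ and Theorem \ref{thm local}(1). By Lemma \ref{lem span},
$\calb$ spans $A$. Each $D(x)$ is a linear map vanishing on $\calb$, so $D(x)=0$.
\end{proof}

\end{document}
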